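\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[A parity proof of the planar 0-1 law]
{A parity proof of the zero-one law for planar random walks in i.i.d.\ random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification.} Primary 60K37, secondary 60F20.}
\thanks{\textit{Key words:} Random walk in random environment, zero-one law, invariant event, parity.}

\begin{abstract}
We give a short, self-contained proof of the zero-one law of Zerner and Merkl for directional transience of random walks in i.i.d.\ elliptic environments on $\Z^2$. A parity count replaces both Kalikow's zero-one law and the slab construction of the earlier proofs. The direction plays no role in the argument, which therefore applies to every event that is invariant under shifts of time and space.
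\end{abstract}

\maketitle

\section{Introduction}

A random walk in random environment (RWRE) on $\Z^d$ is built in two stages. First an \emph{environment} $\om$ is drawn from a probability measure $\PP$, with expectation $\EE$. It assigns to each site $x\in\Z^d$ a probability vector $(\om(x,x+e))_{|e|=1}$, where $|\cdot|$ is the $\ell^1$-norm on $\Z^d$. We call the environment \emph{i.i.d.}\ if these vectors are i.i.d., and \emph{elliptic} if all their entries are a.s.\ positive. Then one runs the Markov chain $X=(X_n)_{n\ge0}$ with transition probabilities $\om(x,x+e)$. Started at $z$, it has the \emph{quenched} law $P_{z,\om}$ on the space of nearest-neighbor paths. The \emph{annealed} measure $P_z[\cdot]:=\EE[P_{z,\om}[\cdot]]$ describes environment and walk together.

For $\ell\in\R^d\setminus\{0\}$, transience in direction $\ell$ is the event
\[
A_\ell:=\{X_n\cdot\ell\to\infty\}.
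\]
In an i.i.d.\ elliptic environment, $A_\ell\cup A_{-\ell}$ has annealed probability $0$ or $1$. This is Kalikow's zero-one law, proved in \cite{Ka81} for transition probabilities bounded away from zero and in \cite[Proposition 3]{ZM01} in general. Kalikow asked whether in the plane the same is true of $A_\ell$ alone, and Zerner and Merkl showed that it is.

\begin{theorem}[{\cite[Theorem 1]{ZM01}}]\label{main}
For an i.i.d.\ elliptic environment on $\Z^2$ and every $\ell\in\R^2\setminus\{0\}$, we have $P_0[A_\ell]\in\{0,1\}$.
\end{theorem}

The simplest proof known to us is Zerner's \cite{Ze07}, which runs as follows. If the theorem fails, then by Kalikow's law the walk can stay forever in either of two opposite half-planes. Two walks in a common environment are started on opposite sides of a wide slab. They reach its middle independently, and by Kalikow's law again they then cross it with probability bounded away from zero. If the second walk starts at a median of the exit point of the first, planarity makes the paths meet on at least about half of this event. A martingale argument shows that such meetings are rare, a contradiction. The method of \cite{ZM01,Ze07} has been carried over to diffusions \cite{Go06}, to non-elliptic environments \cite{HS14} and to bounded jumps \cite{Sl21}. The recent preprint \cite{Op26} treats $d\ge3$ by a much longer argument based on regeneration and entropy.

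The purpose of this note is to show that the proof becomes simpler if one forgets the direction. Call a measurable set $A$ of paths \emph{invariant} if, for every path $(w_n)_{n\ge0}$ and every $x\in\Z^d$,
\[
(w_n)_{n\ge0}\in A\iff(w_{n+1})_{n\ge0}\in A\iff(w_n+x)_{n\ge0}\in A.
\]

\begin{theorem}\label{inv}
Consider an i.i.d.\ environment on $\Z^2$ in which the walk is $P_0$-a.s.\ unbounded. Then $P_0[A]\in\{0,1\}$ for every invariant event $A$.
\end{theorem}

This contains Theorem \ref{main}. Indeed, $A_\ell$ is invariant, and in an elliptic environment the walk is an irreducible Markov chain on an infinite set, so it a.s.\ leaves every finite set. Theorem \ref{inv} also shows, for instance, that $\limsup_n n^{-\alpha}X_n\cdot\ell$ is a.s.\ constant for each $\alpha>0$. We are not aware of an earlier statement of it.

The proof, in Section 2, plays two facts against each other. Two distant walks in \emph{independent} environments, one in $A$ and one not, are unlikely to meet. But any two independent unbounded random paths in the plane can be started far apart so that they meet with probability bounded away from zero. The second fact, which we prove by counting modulo $2$, is the new ingredient. It needs no information on where the paths go. Hence Kalikow's law, the half-planes, the slab and the crossing of curves are all dispensed with, and irrational directions need no extra care. Beyond basic measure theory we use only L\'evy's zero-one law: if $(\F_n)$ is a filtration and $A\in\si(\bigcup_n\F_n)$, then $P[A\mid\F_n]\to\one_A$ a.s.

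The ideas behind the first fact come from \cite{ZM01,Ze07}: the use of two walks, the factorization of the weights of disjoint paths, and the martingale $P_{X_n,\om}[A]$ compared with a small threshold. See also \cite[Section 4]{Go06}, where this part is noted to work in all dimensions. In the proof of the second fact, the count is a lattice form of the homotopy invariance of intersection numbers modulo $2$, and the final choice of $k$ is a counterpart of the median in \cite{Ze07}.

\section{A parity proof of Theorems \ref{main} and \ref{inv}}

Fix an invariant event $A$. For a pair of paths $(X,Y)$ consider the events
\[
F:=\{X\in A,\ Y\notin A\},\qquad M:=\{X_m=Y_n\text{ for some }m,n\ge0\}.
\]
Under $Q_z$, let $X$ and $Y$ be independent and distributed as the walk under $P_0$ and $P_z$, respectively. Thus each walk has an environment of its own.

\begin{lemma}\label{avoid}
For any i.i.d.\ environment, $Q_z[F\cap M]\to0$ as $|z|\to\infty$.
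\end{lemma}

\begin{lemma}\label{meet}
Let $X$ and $Y$ be independent, a.s.\ unbounded random nearest-neighbor paths in $\Z^2$ starting at $0$, with arbitrary laws. Let $S:=\{X_i+Y_j\mid i,j\ge0\}$. Then $P[z\in S]$ does not tend to $0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{inv}]
Suppose that $p:=P_0[A]\in(0,1)$. Take independent paths $X$ and $X'$ with laws $P_0[\,\cdot\mid A]$ and $P_0[\,\cdot\mid A^c]$, and put $Y:=-X'$. Then $z\in S$ if and only if $X$ meets $z+X'$. By translation invariance $(X,z+X')$ has law $Q_z[\,\cdot\mid F]$, so
\[
P[z\in S]=\frac{Q_z[F\cap M]}{p(1-p)}.
\]
This tends to $0$ by Lemma \ref{avoid}, contradicting Lemma \ref{meet}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{avoid}]
Set $r(x):=P_{x,\om}[A]$. We compare $Q_z$ with the measure $P_{0,z}:=\EE[P_{0,\om}\otimes P_{z,\om}]$, under which the walks share one environment.

Let $M_k$ be the event that $X_m=Y_n$ for some $m,n\le k$. The quenched probabilities of two finite paths without a common vertex depend on disjoint sets of sites, so they are independent under $\PP$. Hence $Q_z[C\setminus M_k]=P_{0,z}[C\setminus M_k]$ whenever $C$ is determined by the first $k$ steps of the two walks. Letting $k\to\infty$ gives $Q_z[C\setminus M]=P_{0,z}[C\setminus M]$ for all cylinder events $C$. By uniqueness of measures this extends to all path events, in particular to $F$. Therefore
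\begin{equation}\label{identity}
\begin{split}
Q_z[F\cap M]-P_{0,z}[F\cap M]&=Q_z[F]-P_{0,z}[F]\\
&=\EE[r(0)]\,\EE[1-r(z)]-\EE[r(0)(1-r(z))]\\
&=\Cov(r(0),r(z)).
\end{split}
\end{equation}
Since $A$ is invariant, $r(z)$ is $r(0)$ evaluated in the environment shifted by $z$. So the covariance tends to $0$ as $|z|\to\infty$, because i.i.d.\ fields are mixing. (Approximate $r(0)$ in $L^2(\PP)$ by a function of finitely many sites, which is independent of its distant shifts.)

It remains to show that $P_{0,z}[F\cap M]\to0$. For a path $w$ let
\[
\xi_n(w):=|\one_A(w)-r(w_n)|.
\]
The Markov property and the invariance of $A$ give $r(X_n)=P_{0,\om}[A\mid X_0,\dots,X_n]$. Hence $\xi_n(X)\to0$ a.s., by L\'evy's zero-one law. By the same identity the events $A\cap\{r(X_n)=0\}$ and $A^c\cap\{r(X_n)=1\}$ are null, so $\xi_n(X)<1$ a.s.\ for each $n$. Together,
\begin{equation}\label{levy}
\lim_{n\to\infty}\xi_n(X)=0\quad\text{and}\quad\sup_{n\ge0}\xi_n(X)<1\qquad P_0\text{-a.s.}
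\end{equation}
On $F\cap M$ choose $m,n$ with $X_m=Y_n$. Then
\[
\xi_m(X)+\xi_n(Y)=1-r(X_m)+r(Y_n)=1.
\]
As $m+n\ge|z|$, one of the two summands has index at least $|z|/2$. Given $\eps>0$, either that summand is at least $\eps$ or the other one exceeds $1-\eps$. By translation invariance, both sequences $(\xi_n(X))_n$ and $(\xi_n(Y))_n$ have under $P_{0,z}$ the law that $(\xi_n(X))_n$ has under $P_0$. Thus
\[
P_{0,z}[F\cap M]\le 2P_0\Big[\sup_{n\ge|z|/2}\xi_n(X)\ge\eps\Big]+2P_0\Big[\sup_{n\ge0}\xi_n(X)>1-\eps\Big].
\]
By (\ref{levy}), the right-hand side vanishes if we let first $|z|\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{meet}]
Suppose that $P[z\in S]\to0$. Choose boxes $B\subseteq B'$ of the form $[-R,R]^2\cap\Z^2$, $R\ge1$, first $B$ and then $B'$, so large that
\begin{align}
P[z\in S]&\le0.1\qquad\text{for all }z\notin B,\label{B}\\
\sum_{y\in B}P[y-x\in S]&\le0.1\qquad\text{for all }x\notin B'.\label{BB}
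\end{align}
Let $\si$ and $\tau$ be the first times at which $X$ and $Y$, respectively, are outside $B'$. Both are a.s.\ finite. Note that $S$ contains the ranges of $X$ and $Y$, since $X_0=Y_0=0$.

The unit lattice squares with some but not all corners in $B$ form a ring. List them in cyclic order as $q_0,q_1,\dots,q_N=q_0$, and let $b_k$ be the common side of $q_{k-1}$ and $q_k$; see Figure \ref{ring}. Then $b_1,\dots,b_N$ are exactly the edges from $B$ to its complement. For $0\le k\le N$ put $E_k:=\{b_1,\dots,b_k\}$. By construction,
\begin{equation}\label{even}
\text{every unit square other than $q_0$ and $q_k$ has $0$ or $2$ sides in $E_k$.}
\end{equation}
Let $U_k\in\{0,1\}$ be the parity of the number of steps that $(X_i)_{i\le\si}$ makes along edges of $E_k$, in either direction. Define $V_k$ in the same way from $(Y_j)_{j\le\tau}$. We claim that
\begin{equation}\label{agree}
P[U_k\ne V_k]\le0.4\qquad\text{for all }0\le k\le N.
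\end{equation}

\begin{figure}[t]
\begin{tikzpicture}[scale=0.75]
\fill[gray!25] (1,-1) rectangle (2,0);
\fill[gray!25] (-1,1) rectangle (0,2);
\draw[gray] (-2,-2) grid (2,2);
\foreach \x in {-1,0,1}{\foreach \y in {-1,0,1}{\fill (\x,\y) circle (3pt);}}
\draw[line width=2pt] (1,0)--(2,0) (1,1)--(2,1) (1,1)--(1,2) (0,1)--(0,2);
\node at (1.5,-0.5) {$q_0$};
\node at (-0.5,1.5) {$q_k$};
\node[right] at (2,0) {$b_1$};
\node[above] at (0,2) {$b_k$};
\begin{scope}[shift={(5,-1.5)}]
\draw[gray] (0,0) grid (4,3);
\draw[thick] (0,0) rectangle (4,3);
\node[below] at (2,0) {$X_i$};
\node[left] at (0,1.5) {$Y_j$};
\node[above] at (2,3) {$X_i+Y_\tau$};
\node[right] at (4,1.5) {$X_\si+Y_j$};
\end{scope}
\end{tikzpicture}
\caption{Left: the box $B$ (dots), the ring of squares around it, and the edges of $E_k$ (bold). Right: the grid $[0,\si]\times[0,\tau]$, each side labeled by its image under $(i,j)\mapsto X_i+Y_j$.}
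\label{ring}
\end{figure}

Each of the following four events has probability at most $0.1$:
\begin{gather*}
\{S\text{ contains all corners of }q_0\},\qquad\{S\text{ contains all corners of }q_k\},\\
\{X_\si+Y_j\in B\text{ for some }j\},\qquad\{X_i+Y_\tau\in B\text{ for some }i\}.
\end{gather*}
For the first two this follows from (\ref{B}), because each square has a corner outside $B$. For the last two it follows from (\ref{BB}), because $X_\si\notin B'$ is independent of $Y$ and $Y_\tau\notin B'$ is independent of $X$. So it suffices to show that $U_k=V_k$ if none of the four events occurs.

The map $(i,j)\mapsto X_i+Y_j$ sends each edge of the grid $[0,\si]\times[0,\tau]$ to an edge of $\Z^2$. \emph{Mark} those edges of the grid whose image lies in $E_k$. The boundary of a cell of the grid is sent to a closed path
\[
x,\quad x+e,\quad x+e+e',\quad x+e',\quad x
\]
in $S$, where $e$ is a step of $X$ and $e'$ is a step of $Y$. If $e'=\pm e$, this path uses each of its edges twice. Otherwise it goes around a unit square with all corners in $S$, which is therefore neither $q_0$ nor $q_k$, and (\ref{even}) applies. In both cases the cell has an even number of marked sides.

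Sum over all cells. Interior edges are counted twice, so the boundary of the grid has an even number of marked edges. The top and right sides have none, since their images avoid $B$. The bottom and left sides are sent to $(X_i)_{i\le\si}$ and $(Y_j)_{j\le\tau}$. Hence $U_k=V_k$, which proves (\ref{agree}).

Finally, let $u_k:=P[U_k=1]$. Clearly $u_0=0$. Also $u_N=1$, since $X_0\in B$ and $X_\si\notin B$. If $U_k\ne U_{k-1}$, then $X$ visits the endpoint of $b_k$ outside $B$, so $|u_k-u_{k-1}|\le0.1$ by (\ref{B}). Consequently $0.45\le u_k\le0.55$ for some $k$. For this $k$, the independence of $U_k$ and $V_k$ gives
\[
P[U_k\ne V_k]=u_k\,P[V_k=0]+(1-u_k)\,P[V_k=1]\ge0.45,
\]
contradicting (\ref{agree}).
\end{proof}

\noindent{\bf Open problem:} Does Theorem \ref{inv} hold for $d\ge3$? The events $A_\ell$ are the subject of \cite{Op26}, but we do not know the answer for general invariant events. Lemma \ref{avoid} is valid in every dimension, whereas Lemma \ref{meet} fails, for example, for two simple random walks when $d\ge5$.

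\end{document}
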